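# Infinitely many ergodic phases and the kinetic Ising limit of a coupled map lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a ring of diffusively coupled antisymmetric tent maps, Schmüser, Just and Kantz found four ergodic phases and a kinetic Ising description by a formal first order expansion. We analyse this model rigorously, with estimates that do not depend on the system size. The number of phases is infinite. One of the three first order bifurcation lines splits into a cascade at the scales $\epsilon^{r+1}\log^r(1/\epsilon)$, where $\epsilon$ is the coupling. We compute the leading coefficient of every threshold and classify the attractors between the thresholds. On any regular graph the signs of the maps converge to a kinetic Ising model, with a power law error bound and with rates given explicitly by Takagi's function.

## I. Introduction

Coupled map lattices (CMLs) are among the simplest chaotic systems with many degrees of freedom [1]. A recurring question is whether they obey the laws of statistical mechanics after coarse graining. The best known example is the lattice of Miller and Huse [2], in which the signs of the local variables order like Ising spins in simulations.

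Rigorous results cover several neighbouring situations. Weakly coupled, mixing, sufficiently expanding maps have a unique natural measure [3]. Phase transitions have been proved for specially designed lattices [4,5], and ergodicity breaking for some finite ones [6,7]. For a single expanding interval map with almost invariant subintervals, the slow motion is known to be Markovian in the limit [8–11].

Schmüser, Just and Kantz [12,13] proposed a variant of the Miller–Huse model that can be expanded in the coupling $\epsilon$ and a deformation parameter $\delta$; see [14] for unidirectional coupling. They obtained the bifurcation lines $\delta=0$, $-2\epsilon/3$ and $-4\epsilon/3$, and argued that the signs obey a master equation. Their treatment is formal. Higher order transitions were excluded only for two maps, the Markov property was inferred heuristically, and the rates were measured numerically. The theorems quoted above do not close these gaps, since the unperturbed map is not ergodic and the dimension is unbounded.

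Here we prove the first order picture and go beyond it. A spin inside a domain of equal signs feels the domain walls at every distance, and this produces infinitely many further phases.

Section II defines the model. Section III gives the thresholds for transitions, and Section IV derives the bifurcation diagram from them. Section V proves the kinetic Ising limit, and Section VI draws the consequences for stationary states. The longer constructions are in the appendices.

## II. The model

Let $g(z)$ equal $-2-z$ for $z<-1$, $z$ for $|z|\le1$, and $2-z$ for $z>1$. We call these the left, middle and right branches. The single site map of [12] is
$$f_\delta(x)=g(\lambda x),\qquad \lambda=2-\delta,\qquad x\in[-1,1],$$
with turning points $\pm a$, $a=1/\lambda$. The map $f_0$ is a full tent map on each half of the interval.

Take a $q$-regular graph with $N$ sites and adjacency matrix $\mathsf A$. The ring of [12] has $q=2$. The CML is
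$$T=\Phi\circ F,\qquad F(x)_i=f_\delta(x_i),\qquad \Phi=(1-\epsilon)I+\frac{\epsilon}{q}\mathsf A .$$
Along an orbit $x^t$, the variables $y^t=F(x^t)$ obey
$$y_i^{t+1}=g\Big(\mu y_i^t+\gamma\sum_{j\sim i}y_j^t\Big),\qquad \mu=\lambda(1-\epsilon),\quad\gamma=\lambda\epsilon/q . \tag{1}$$
Note that $\mu+q\gamma=2-\delta$. We put $\theta=\gamma/\mu$ and $L=\log_2(1/\epsilon)$.

Throughout, $|\delta|\le K\epsilon$ with an arbitrary fixed $K\ge2$, and $\epsilon>0$ is sufficiently small. Constants $C$, error terms and the required smallness of $\epsilon$ may depend on $K$, $q$ and the parameters $\ell,\eta,\nu,k$ of a statement. **They never depend on $N$.**

A pattern $\alpha\in\{\pm1\}^N$ labels a cube and its *core*,
$$I_\alpha=\prod_i\alpha_i[0,1],\qquad Q_\alpha=\prod_i\alpha_i[\tfrac1{10},\tfrac9{10}].$$
An *attractor* is the set $\{h>0\}$, where $h$ is the density of an ergodic, absolutely continuous, invariant probability measure. Statements about attractors are understood modulo null sets. Attractors are forward invariant and pairwise disjoint.

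**Lemma 1.** There are finitely many attractors, and almost every orbit enters one of them. Every forward invariant set of positive volume contains an attractor. Every attractor contains a core.

The proof is in Appendix A.

## III. Transitions beyond first order

In this section and the next, the graph is a ring with $N\ge4$. A *domain* is a maximal interval of equal spins. In a constant pattern we regard its length as infinite.

We write $\alpha\Rightarrow\beta$ if $T^nQ_\alpha\supset Q_\beta$ for some $n$. This relation is transitive. We call $\alpha$ *frozen* if every orbit starting in $Q_\alpha$ satisfies
$$\alpha_iy_i^t\ge-\sqrt\epsilon\qquad\text{for all } i \text{ and all } t\ge0 . \tag{2}$$
Such orbits never visit another core, so (2) excludes transitions of every order.

For $\ell\ge1$ let $r=\lfloor(\ell-1)/2\rfloor$, and let $m_\ell=2$ for odd $\ell$ and $m_\ell=1$ for even $\ell$. Define
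$$\boxed{\;\Delta_\ell=m_\ell\,\frac{2\epsilon}{3}\,\frac{(r+1)^{r-1}}{r!}\Big(\frac{\epsilon L}{2}\Big)^{r}\;} \tag{3}$$
The first values are
$$\Delta_1=\tfrac43\epsilon,\quad\Delta_2=\tfrac23\epsilon,\quad\Delta_3=\tfrac23\epsilon^2L,\quad\Delta_4=\tfrac13\epsilon^2L,\quad\Delta_5=\tfrac12\epsilon^3L^2 .$$
The next two statements show that $\Delta_\ell$ is the threshold for breaking a domain of length $\ell$. Fix $\ell\ge1$ and $0<\eta<1/3$, and let $N\ge\ell+2$.

**Proposition 2.** If $\delta\ge0$, every pattern is frozen. If $0<-\delta\le(1-\eta)\Delta_\ell$, every pattern whose domains have length at most $\ell$ is frozen.

**Proposition 3.** Let $-\delta\ge(1+\eta)\Delta_\ell$, and let $\alpha$ be constant on an interval $W$ of $\ell$ sites. Let $S$ be a nonempty subset of the one or two central sites of $W$, and obtain $\beta$ by reversing the spins in $S$. Then $\alpha\Rightarrow\beta$.

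The proofs are in Appendices B and C. The mechanism behind them is as follows. A domain is most easily broken when all its maps pass the turning point together and then land close to the repelling fixed point $0$. The wall pushes the outermost site back towards its old sign, with an amplitude of at least about $2\epsilon/3$. That site needs about $L$ steps to leave the fixed point. Meanwhile it drives its inner neighbour resonantly, because both grow at the same rate. The neighbour gains an amplitude of order $\epsilon^2L$, leaves after about $2L$ steps, and drives the next site. The centre flips if $|\delta|$ outweighs the push that reaches it.

The accumulated push is described by the functions
$$v_0=1,\qquad v_d(z)=\int_0^{\min(z,d)}v_{d-1}(z')\,dz'. \tag{4}$$
The number $v_r(r)$ is the volume of $\{0\le z_1\le\dots\le z_r:\ z_j\le j\}$. The symmetrisation of this set is a union of unit cubes, one for each parking function of length $r$. There are $(r+1)^{r-1}$ of these [15], so
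$$v_r(r)=\frac{(r+1)^{r-1}}{r!},\qquad \Delta_\ell=(1+o(1))\,m_\ell\,b_r\,v_r(r),\qquad b_d:=\tfrac23\epsilon(\theta L)^d . \tag{5}$$

## IV. The bifurcation cascade

**Theorem 4.** Fix $0<\eta<1/3$ and $\ell\ge2$. There is $\epsilon_0(K,\eta,\ell)>0$ such that the following holds for $\epsilon<\epsilon_0$.

- **Region 1**, $\delta\ge0$. There are exactly $2^N$ attractors, one for each core.
- **Region 2$_\ell$**, $(1+\eta)\Delta_{\ell+1}\le-\delta\le(1-\eta)\Delta_\ell$. For $N\ge\ell+3$ there is exactly one attractor for each pattern whose domains have length at most $\ell$, and there are no others.
- **Region 3**, $(1+\eta)\Delta_2\le-\delta\le(1-\eta)\Delta_1$. For even $N$ there are exactly two attractors, belonging to the alternating patterns. For odd $N$ there is exactly one, and it contains all $2^N$ cores.
- **Region 4**, $-\delta\ge(1+\eta)\Delta_1$. There is exactly one attractor, and it contains all cores.

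*Proof.* Let $\alpha$ be frozen. By Lemma 1 the forward orbit of $Q_\alpha$ contains an attractor, and this attractor contains a core. By (2) it contains $Q_\alpha$ and no other core. Moreover, an attractor containing $Q_\alpha$ contains $Q_\beta$ whenever $\alpha\Rightarrow\beta$. Hence attractors correspond bijectively to frozen patterns if every pattern is frozen or leads to a frozen one. This settles Region 1.

Call a bond between equal spins a *defect*. In Region 2$_\ell$ the stated patterns are frozen. Any other pattern contains $\ell+1\ge3$ consecutive equal spins. Proposition 3 reverses a central one and thereby removes two defects. After finitely many such steps all domains have length at most $\ell$.

In Region 3, Proposition 3 with length two allows any spin with a parallel neighbour to flip. So a defect can hop to a free adjacent bond, and adjacent defects can annihilate. The number of defects has the parity of $N$. For even $N$ every pattern therefore leads to an alternating one, and these are frozen.

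For odd $N$ every pattern leads to a single defect. Carrying it once around the ring reverses all spins, so the $2N$ patterns with one defect communicate. Proposition 3 also allows two adjacent parallel spins to flip together, which turns an isolated defect into three. As long as two bonds are free, a defect can be isolated by hopping. Thus every odd number of defects is reached, in every arrangement, and by symmetry with either overall sign.

In Region 4, Proposition 3 with length one allows every single flip. ∎

Counting sequences of domain lengths shows that Region 2$_\ell$ has $\varphi_\ell^{N+o(N)}$ attractors. Here $\varphi_\ell$ is the largest root of
$$z^\ell=z^{\ell-1}+\dots+z+1 .$$
These numbers increase strictly from the golden mean to $2$. Only $\ell=2$ appears in [12], since all further regions collapse onto $\delta=0$ at first order.

For even $N$, Region 3 confirms what [12] inferred from simulations. For odd $N$, that paper found a set of $2N$ cubes and allowed that the true attractor might be larger. Theorem 4 shows that it extends over all cubes.

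## V. Coarse graining on a regular graph

Now let the degree $q$ be arbitrary and put $\kappa=-\delta/\epsilon$. Let
$$\tau(y)=\sum_{n\ge1}2^{-n}f_0^n(y).$$
On $[0,1]$ this is Takagi's function. The same series describes the boundary of a preimage set in [12]. Let $Z_j$ be independent copies of $Z=Y-\tau(Y)$, with $Y$ uniform on $[0,1]$, and define
$$\boxed{\;w_i(\alpha)=\mathbb E\Big(\frac\kappa2-1+\frac1q\sum_{j\sim i}\alpha_i\alpha_jZ_j\Big)_+\;} \tag{6}$$
Write $\nabla_i\psi(\alpha)$ for the change of a function $\psi$ when spin $i$ is reversed. Let $\sigma(s)$ be the continuous time kinetic Ising model with generator $\mathcal G=\sum_iw_i\nabla_i$.

**Theorem 5.** Fix $0<\nu<1$ and $k\ge1$. Let $x^0$ have a density that is either constant on each cube or invariant. Put $\alpha^t=\operatorname{sign}x^t$, and start $\sigma$ with the law of $\alpha^0$. For any sites $i_1,\dots,i_k$ and times $t_1,\dots,t_k\le s/\epsilon$, the laws of
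$$(\alpha_{i_1}^{t_1},\dots,\alpha_{i_k}^{t_k})\qquad\text{and}\qquad(\sigma_{i_1}(\epsilon t_1),\dots,\sigma_{i_k}(\epsilon t_k))$$
differ in total variation by at most $Ce^{Cs}\epsilon^\nu$.

*Proof.* We use the weighted variation
$$V(h)=\max_i\int\omega(x_i)\,|\partial_ih|,\qquad\omega(z)=(\operatorname{dist}(z,\mathbb Z)+M\epsilon)^\nu,$$
where $M$ is a large constant. Densities are extended by zero outside $[-1,1]^N$, and derivatives are measures. Appendix A shows that the transfer operator $P$ of $T$ satisfies
$$V(Ph)\le\varrho\,V(h)+C\epsilon^\nu\|h\|_1 \tag{7}$$
with a constant $\varrho<1$.

Call $h\ge0$ *regular* if $\|h\|_1\le1$ and $V(h)=O(\epsilon^\nu)$. The initial densities and their iterates are uniformly regular. Restricting $h$ to $\{\pm x_j>0\}$ at most doubles $V$, because $\omega$ is minimal at $0$ and, on each line, $|h|$ is bounded by its variation.

*Local equilibrium.* Let $\Pi_j$ average over $x_j$ within its half interval, and let $\Pi_S=\prod_{j\in S}\Pi_j$. For a function $\phi$ of bounded variation on $(0,1)$,
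$$\phi(x)-\int_0^1\phi=\int_{(0,x)}z\,d\phi(z)-\int_{(x,1)}(1-z)\,d\phi(z)\qquad\text{a.e.}$$
The left side therefore has $L^1$ norm at most $2\int\omega|d\phi|$, and it is bounded by $3\int\omega|d\phi|$ on $[\frac14,\frac34]$.

With a large constant $C_1$, define
$$\Gamma_i=\{\,||x_i|-a|\le C_1\epsilon\,\},\qquad B_i=\{\operatorname{dist}(x_i,\mathbb Z)\le C_1\epsilon\}.$$
For $i\in S$, write $h-\Pi_Sh=(h-\Pi_ih)+\Pi_i(h-\Pi_{S\setminus i}h)$. The two bounds then give
$$\|h-\Pi_Sh\|_1\le2|S|V(h),\qquad\int_{\Gamma_i}|h-\Pi_Sh|\le C|S|\,\epsilon\,V(h). \tag{8}$$
In particular, for regular $h$ and $j\ne i$,
$$\int_{B_j}h=O(\epsilon^\nu),\qquad\int_{\Gamma_i\cap(\Gamma_j\cup B_j)}h=O(\epsilon^{1+\nu}). \tag{9}$$

*Corrected spins.* A coordinate may change sign several times while it lingers near $0$. To discard these changes, put
$$U_i(x)=y_i^0+\theta\sum_{j\sim i}\sum_{n\ge0}\mu^{-n}y_j^n,\qquad\hat\alpha_i=\operatorname{sign}U_i,$$
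where $y^n=F(T^nx)$ and $\operatorname{sign}0=+1$. Outside $B_i$, the corrected spin $\hat\alpha_i$ equals $\alpha_i=\operatorname{sign}x_i$.

If the step $y_i^0\to y_i^1$ uses the middle branch, then $U_i(Tx)=\mu U_i(x)$ exactly, and $\hat\alpha_i$ does not change. Otherwise $\hat\alpha_i=\alpha_i$, and (1) gives
$$\alpha_iU_i(Tx)=\delta+\mu\lambda\,||x_i|-a|+\gamma\sum_{j\sim i}\Big(1-\alpha_iy_j^0+\alpha_i\sum_{n\ge1}\mu^{-n}y_j^n\Big).$$
Since $|y_j^n-f_0^{n+1}(x_j)|\le\min(2,C\epsilon2^n)$, the right side equals
$$\mu\lambda\,||x_i|-a|-2\epsilon R_i+O(\epsilon^2L).$$
Here $R_i$ is the expression inside the parentheses of (6), evaluated at $Y_j=|f_0(x_j)|$.

Consequently the flip set $\mathcal F_i=\{\hat\alpha_i\circ T\ne\hat\alpha_i\}$ lies between the two sets
$$\{\,||x_i|-a|<\epsilon R_i/2\pm C\epsilon^2L\,\}\subset\Gamma_i .$$
Let $S$ consist of $i$ and its neighbours. Under $\Pi_Sh$, given all signs, the $|x_j|$ with $j\in S$ are independent and uniform. The law of the signs is the same as under $h$. Thus (8) gives, for regular $h$ and any function $\chi$ of the signs,
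$$\int_{\mathcal F_i}\chi(\alpha)h=\epsilon\int w_i(\alpha)\chi(\alpha)h+O(\epsilon^{1+\nu}\|\chi\|_\infty). \tag{10}$$

*One time step.* Put $o_i=\|\nabla_i\psi\|_\infty$ and $\|\psi\|_*=(\sum_i\sqrt{o_i})^2$. Then
$$\|\nabla_j\nabla_i\psi\|_\infty\le2\sqrt{o_io_j},\qquad\sum_j\|\nabla_j\mathcal G\psi\|_\infty\le C\|\psi\|_* . \tag{11}$$
Perform the flips from $\hat\alpha$ to $\hat\alpha\circ T$ one at a time. When spin $i$ is reversed, the current pattern differs from $\alpha$ only at sites $j\ne i$ with $x\in\Gamma_j\cup B_j$. By (9) and (11), replacing $\psi(\hat\alpha\circ T)-\psi(\hat\alpha)$ by $\sum_i1_{\mathcal F_i}\nabla_i\psi(\alpha)$ changes the integral against $h$ by $O(\epsilon^{1+\nu}\|\psi\|_*)$. Apply (10), and return from $\alpha$ to $\hat\alpha$ by (9) and (11). This yields
$$\Big|\int\big[\psi(\hat\alpha\circ T)-\psi(\hat\alpha)-\epsilon\,\mathcal G\psi(\hat\alpha)\big]h\Big|\le C\epsilon^{1+\nu}\|\psi\|_* . \tag{12}$$

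*Many time steps.* Let $\psi_s=e^{s\mathcal G}\psi$. For bounded nearest neighbour rates one has [16, Theorem I.3.9]
$$\|\nabla_j\psi_s\|_\infty\le\sum_i(e^{Cs\mathsf A})_{ji}\,o_i .$$
Because $\mathsf A^n$ has nonnegative integer entries and column sums $q^n$,
$$\sum_j\sqrt{(e^{Cs\mathsf A})_{ji}}\le\sum_nq^n\sqrt{(Cs)^n/n!}\le\sqrt2\,e^{q^2Cs}.$$
Hence $\|\psi_s\|_*\le Ce^{Cs}\|\psi\|_*$.

By (11), $\|\mathcal G^2\psi\|_\infty\le C\|\psi\|_*$, so in (12) we may replace $\psi+\epsilon\mathcal G\psi$ by $\psi_\epsilon$. Apply the result to $\psi_{\epsilon(t-n-1)}$ and $P^nh$, and sum over $0\le n<t$. Using (9) at both ends, we get
$$\Big|\int\big[\psi(\alpha\circ T^t)-\psi_{\epsilon t}(\alpha)\big]h\Big|\le Ce^{C\epsilon t}\epsilon^\nu\|\psi\|_* .$$
Finally, prescribe the values of the $k$ spins and apply this estimate to the successive time intervals, starting with the last. Each earlier condition at most doubles $V$. Each later one multiplies the test function by a single spin indicator, which raises $\|\cdot\|_*^{1/2}$ by at most one. ∎

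## VI. Rates and stationary states

Grouping the terms of $\tau$ in pairs, the classical way to find its maximum, gives
$$Z+\tfrac13=(2Y-1)_++\sum_{n\ge1}4^{-n}\big(1-2f_0^{2n}(Y)\big)_+ . \tag{13}$$
So $Z$ has support $[-\frac13,1]$, with extremes at $Y=\frac13$ and $Y=1$. Also $\mathbb EZ=0$, since $f_0$ preserves the uniform law. By (6), the rate $w^{(p)}$ of a spin with $p$ antiparallel neighbours satisfies
$$w^{(p)}>0\iff\kappa>\frac{4p}{3q}. \tag{14}$$
For $q=2$ these are the three lines of [12]. As there, we write $w_a=w^{(0)}$ and $w_c=w^{(2)}$ on the ring.

**Corollary 6.** On the ring, let $\epsilon\to0$ and $N\to\infty$ in any manner, with $\kappa>4/3$ fixed. The law of the signs under the unique invariant density converges locally to the Gibbs state of the Ising chain with weight $\exp(\mathcal J\sum_i\alpha_i\alpha_{i+1})$, where
$$\mathcal J=\frac14\ln\frac{w_c}{w_a}=\frac14\ln\frac{\mathbb E(\kappa-2-Z_1-Z_2)_+}{\mathbb E(\kappa-2+Z_1+Z_2)_+}. \tag{15}$$

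*Proof.* For invariant $h$, (12) and (9) give $\int\mathcal G\psi(\alpha)h=O(\epsilon^\nu)$ for every local $\psi$. So every limit law is stationary for the spin system on $\mathbb Z$. Its rates are positive, have finite range, and satisfy detailed balance for the stated weight. In one dimension every stationary law of such a system is a Gibbs state [17], and the Gibbs state is unique. ∎

Formula (15) has several exact consequences. Since $\mathbb EZ=0$, the coupling $\mathcal J$ vanishes at $\delta=-2\epsilon$. It is ferromagnetic for $8/3\le\kappa<4$, where $w_a=\kappa/2-1<w_c$. For $\kappa\ge4$ all rates equal $\kappa/2-1$, on every regular graph, and the limiting spins flip independently.

We can also find the critical behaviour at $\kappa=4/3$. The terms of (13) vanish independently, each with probability $\frac12$. If the term with index $n\ge1$ does not vanish, then $f_0^{2n}(Y)\le\frac7{16}$ or $f_0^{2n+2}(Y)\le\frac14$, and the sum is at least $4^{-n}/8$. Hence $\mathbb P(Z+\frac13<z)\asymp\sqrt z$ for small $z$, and
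$$w_c\asymp(\kappa-\tfrac43)^2 .$$
The antiferromagnetic correlation length of the limiting chain is asymptotic to $\frac12\sqrt{w_a/w_c}$. It therefore diverges like $(\kappa-\frac43)^{-1}$.

On the square lattice the limit need not be an equilibrium dynamics. Take two adjacent sites whose six outer neighbours are all $+1$ except one. Detailed balance around the cycle of their four states would require
$$w^{(0)}(w^{(3)})^2=(w^{(1)})^2w^{(4)} .$$
By (14) and continuity, this fails for $\kappa$ slightly above $4/3$.

## VII. Summary

The lattice of Schmüser, Just and Kantz has infinitely many ergodic phases, indexed by the longest domain that can stay frozen. The thresholds are given by (3), and Theorem 4 lists the attractors between them. On the time scale $1/\epsilon$ the signs follow a kinetic Ising model with the rates (6), in every dimension. All estimates are uniform in the size of the lattice.

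The thresholds are located only up to a factor $1+o(1)$, and $\epsilon_0$ depends on $\ell$. We have not proved the $N^2$ law for transients of [12] at fixed $\epsilon$. A proof would have to control the branching of defects found in Section IV. Whether this model has a finite temperature transition in two dimensions is also not decided here.

## Appendix A

We first prove (7). It is a weighted form of the Lasota–Yorke inequality for lattices [18,3]. A variation norm depending on the small parameter is also used, for interval maps, in [11].

Take $M\ge K$. Since $\operatorname{dist}(f_\delta(x),\mathbb Z)\le2\operatorname{dist}(x,\mathbb Z)+K\epsilon$, we have $\omega\circ f_\delta\le2^\nu\omega$. In one dimension, split $h$ at $\pm a$. The new jumps are bounded by $C(\|h\|_1+\int\omega|dh|)$. They are mapped to $\pm1$, where $\omega=O(\epsilon^\nu)$. Therefore
$$\int\omega\,|d(P_{f_\delta}h)|\le\big(2^\nu/\lambda+C\epsilon^\nu\big)\int\omega\,|dh|+C\epsilon^\nu\|h\|_1 .$$
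The factors of $P_F$ acting on other coordinates commute with $\partial_i$ and do not increase total variation. So the same bound holds for $V(P_Fh)$.

For the coupling, $\partial_iP_\Phi h=\sum_j(\Phi^{-1})_{ji}\Phi_*(\partial_jh)$. The absolute row and column sums of $\Phi^{-1}-I$ are at most $3\epsilon$. Moreover $\epsilon^\nu\le\omega\le1$, and $\omega((\Phi y)_i)\le(1+2/M)\omega(y_i)$. Thus
$$V(P_\Phi h)\le(1+2/M+C\epsilon^{1-\nu})V(h).$$
Choosing $M$ with $2^{\nu-1}(1+2/M)<1$ proves (7).

We turn to Lemma 1. For fixed $N$ and $\epsilon$, $V$ is equivalent to the usual variation. By (7) and the theorem of Ionescu Tulcea and Marinescu [19], $P$ is quasi-compact on functions of bounded variation. As usual, there are then finitely many ergodic densities, all of bounded variation, and the Cesàro averages of $P^nh$ converge in $L^1$ to a combination of them for every $h\in L^1$.

Applied to the indicator of a forward invariant set of positive volume, this shows that the set contains an attractor. In particular, the points that never enter an attractor form a null set. It remains to find a core in an attractor $E$. We use the maximum norm.

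*$E$ contains a ball.* Let $\Sigma$ be the union of the hyperplanes $x_i=\pm a,\pm1$. The invariant density on $E$ has bounded one-dimensional marginals. So for some $\rho>0$, which may depend on $N$ and $\epsilon$, the event
$$\operatorname{dist}(T^tx,\Sigma)>\rho\,(2/3)^{n-t}\qquad\text{for all }0\le t<n$$
has probability at least $\frac12$ for every $n$. With positive probability it occurs for infinitely many $n$.

Inverse branches of $T$ contract by at least $2/3$. On this event, the $n$-cylinder of $x$ is therefore mapped affinely onto a set containing the ball of radius $\rho$ about $T^nx$. Cylinders shrink to points, so by martingale convergence the fraction of the cylinder outside $E$ tends to zero for almost every $x\in E$. Affine maps preserve fractions, and $TE\subset E$. Hence the volume of these balls outside $E$ tends to zero. An accumulation point of their centres is the centre of a ball in $E$.

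*The ball grows.* The bound on $\Phi^{-1}-I$ shows that the $\Phi$-image of a box with sides $l_i$ contains a box with sides $l_i-3\epsilon\max_jl_j$. Its centre moves by at most $2\epsilon$.

Start with equal sides $l\le\frac1{20}$. The map $F$ multiplies a side by $\lambda$, or by at least $\lambda/2$ if the side contains a turning point. In the latter case the image lies near $\pm1$ and is not folded in the next step. After two steps all sides thus exceed $\frac32l$. It follows that $E$ contains a box with sides $\frac1{20}$.

Each of these sides contains a dyadic interval of length $\frac1{64}$, which $f_0^6$ maps onto a half interval. After six more steps, $E$ contains a box whose faces are within $O(\epsilon)$ of those of some $I_\alpha$. This box contains $Q_\alpha$. ∎

## Appendix B

We prove Proposition 2. Suppose that (2) first fails at time $t_1$ and site $i$, say with $\alpha_i=+1$.

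Before $t_1$, site $i$ does not use the left branch. Initially $y_i\ge\frac1{10}$, and the middle branch preserves this inequality. So site $i$ must have used the right branch. Shift time so that its last such step is $-1\to0$. Then $y_i^t<\frac1{10}$ for $0\le t\le t_1$.

Define
$$s_j=1-y_j^{-1},\qquad u_j^t=\mu^{-t}y_j^t,\qquad A_j^t=\sum_{0\le n<t}u_j^n,\qquad H_j^t=\gamma s_j+\theta A_j^t .$$
All $s_j$ are nonnegative, and $s_i<\frac14$. Let $W$ be the connected component of $i$ in $\{j:s_j<\frac14\}$. All sites of $W$ have $\alpha_j=+1$ and use the right branch in the step $-1\to0$.

For $j\in W$, let $e_j$ be the first time $t\ge0$ with $y_j^t\ge\frac1{10}$. Up to time $\min(e_j,t_1)$ site $j$ uses the middle branch. Summing (1) gives
$$u_j^t=\delta+\mu s_j+\sum_{k\sim j}H_k^t,\qquad 0\le t\le\min(e_j,t_1). \tag{B1}$$
Afterwards we use only (2), which yields
$$A_j^t\ge A_j^{e_j}+\mu^{-e_j}/20,\qquad e_j<t\le t_1 . \tag{B2}$$

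*The outer neighbours.* Let $k\notin W$ be adjacent to $W$, and let $0\le t\le t_1$. If $\alpha_k=+1$, then $s_k\ge\frac14$ and $A_k^t\ge-3\sqrt\epsilon$.

If $\alpha_k=-1$, put $p^n=-y_k^n$. Before $t_1$ we have $-\sqrt\epsilon\le p^n\le1$ and $p^{n+1}\le\min(2p^n,2-2p^n)+C\epsilon$. Furthermore
$$H_k^t/\gamma=1+p^{-1}-\sum_{0\le n<t}2^{-n-1}p^n+O(\epsilon).$$
For $t=0$ this exceeds $\frac23$. Otherwise the term $n=0$ is at most $p^{-1}+C\epsilon$. The terms $n=2m-1$ and $n=2m$ add up to at most $4^{-m}(1+C\epsilon)$, and the first of them alone is at most $4^{-m}$. Altogether,
$$H_k^t\ge c_k:=\begin{cases}\epsilon/5,&\alpha_k=+1,\\ \frac23\epsilon-C\epsilon^2,&\alpha_k=-1.\end{cases} \tag{B3}$$

*The case $\delta\ge0$.* Induction on $t$ with (B1)–(B3) gives $A_j^t\ge0$ for $j\in W$ and $t\le t_1$. Then $u_i^{t_1}\ge0$ by (B1), a contradiction.

*The case $\delta<0$.* Now $|W|\le\ell$. Put $t_2=\min(t_1,\lceil(r+2)L\rceil)$. For $t\le t_2$ we have $\mu^t=(1+o(1))2^t$ and $\theta t=o(1)$. The same induction gives, for $j\in W$ and $t\le t_2$,
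$$u_j^t\ge2\delta\ \ (t\le e_j),\qquad A_j^t\ge2\delta t,\qquad H_j^t\ge-o(|\delta|). \tag{B4}$$

Next let $k_0$ be an outer neighbour, and let $k_1,k_2,\dots$ be the successive sites of $W$ seen from it. We claim that, for $d\le\min(r,|W|)$ and uniformly in $0\le t\le t_2$,
$$H_{k_d}^t\ge c_{k_0}(\theta L)^d\big(v_d(t/L)-o(1)\big). \tag{B5}$$
For $d=0$ this is (B3). Let $1\le d\le r$ and $j=k_d$. Then $|\delta|=o(\epsilon(\theta L)^{d-1})$. By (B1), (B3), (B4) and the claim for $d-1$,
$$u_j^t\ge c_{k_0}(\theta L)^{d-1}\big(v_{d-1}(t/L)-o(1)\big),\qquad t\le\min(e_j,t_2).$$
If $t\le e_j$ or $e_j\ge dL-\sqrt L$, summation together with (B2) and (4) gives (B5). In the remaining case
$$\mu^{-e_j}\ge\tfrac12\epsilon^d2^{\sqrt L}\gg(\epsilon L)^d,$$
and (B5) follows from (B2) and (B4).

Let $W$ have $p$ sites on one side of $i$ and $p'\ge p$ on the other. Then $p\le r$. For $rL\le t\le t_2$ we obtain
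$$\sum_{k\sim i}H_k^t\ge(1-o(1))\Delta_\ell \tag{B6}$$
in each of the three possible cases. Any side not mentioned contributes at least $-o(|\delta|)$.

- If $p<r$, the shorter side alone contributes much more than $\Delta_\ell$.
- If $p=r$ and $\ell=2r+1$, then $W$ is a whole domain. Both outer neighbours have spin $-1$, and each side contributes at least $(1-o(1))b_rv_r(r)$.
- If $p=r$ and $\ell=2r+2$, then $W$ misses at most one site of its domain. Some side with exactly $r$ sites ends at a spin $-1$ and contributes at least $(1-o(1))b_rv_r(r)$.

For $t\le t_2$ with $t<rL$, (B4) gives $y_i^t\ge-C\epsilon L^r>-\sqrt\epsilon$. For $rL\le t\le t_2$, (B1) and (B6) give $u_i^t\ge\eta\Delta_\ell/2$. So site $i$ does not violate (2) up to time $t_2$, and $t_2=\lceil(r+2)L\rceil$. But then $y_i^{t_2}\ge\mu^{t_2}\eta\Delta_\ell/2>1$, which is impossible. ∎

## Appendix C

We prove Proposition 3, with $\alpha=+1$ on $W$. Given $x^*\in Q_\beta$, we construct a backward orbit from $x^*$ into $Q_\alpha$.

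*Targets.* For $j\in W$, let the depth $d(j)\in\{0,\dots,r\}$ be the distance to the nearer end site of $W$. Modify (4) by setting
$$\tilde v_0=1,\qquad\tilde v_d(z)=\int_0^{\min(z,d)}\big(\zeta+\tilde v_{d-1}(z')\big)\,dz' .$$
Fix $\zeta>0$ so small that $\tilde v_r(r)\le(1+\eta/2)v_r(r)$. Each site receives a time $n_j$ and a target $\xi_j$ of sign $\beta_j$.

- For $j\in W\setminus S$ of depth $d$, let $n_j$ be the least integer with $\xi_j:=\mu^{n_j}b_d(\zeta+\tilde v_d(d))\ge\frac15$. Then $\xi_j<\frac12$ and $n_j=(d+1)L+O(\log L)$.
- For $j\in S$, let $n_j=\lceil(r+2)L\rceil$ and $\xi_j=-\frac15$.
- For $j\notin W$, let $n_j=0$. Put $\xi_j=\frac13$ if $\alpha_j=+1$, and $\xi_j=-\frac23$ otherwise.

*The orbit.* Put $m=\lceil L/2\rceil$ and $n=m+\max_jn_j$. At each site choose a backward $f_0$-orbit of sign $\beta_j$ from $\bar y_j^n=x_j^*$, in three stages. First use the outer branch down to time $n_j+m$; the modulus stays in $[0.1,0.95]$. Then choose $m$ branches of the full tent map so that $|\bar y_j^{n_j}-\xi_j|\le2^{-m}$. Finally use the middle branch down to time $0$.

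This orbit satisfies $|\bar y_j^t|\le1-2^{-m}/20$. Indeed, a larger value in the second stage would force $|\bar y_j^{n_j+m}|<\frac1{20}$.

Now solve the coupled equations (1) backwards from $y^n=\Phi^{-1}x^*$, with the same affine branches. Each backward step has linear part $\lambda^{-1}\Phi^{-1}=\frac12I+O(\epsilon)$, up to signs. Hence $\|y^t-\bar y^t\|_\infty\le C\epsilon$, and $|y_j^t|<1$ for $0\le t\le n$.

Take one more backward step, using the right branch where $\alpha_j=+1$ and the middle branch elsewhere. Up to $o(1)$, the value $y_j^{-1}$ is $1$ on $W$, and it is $\frac56$ or $-\frac13$ outside $W$. It suffices to prove
$$s_j=1-y_j^{-1}\ge0\qquad(j\in W). \tag{C1}$$
For then $x=y^{-1}/\lambda$ lies in $Q_\alpha$, satisfies $F(x)=y^{-1}$, and has $T^{n+2}x=x^*$.

*The amplitudes.* We use the notation of Appendix B. Put $G_k^t=\theta A_k^t$ for $k\in W$, and $G_k^t=H_k^t$ otherwise. For $j\in W$ and $0\le t\le n_j$, the algebra leading to (B1) gives
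$$u_j^t=\chi_j+\sum_{k\sim j}G_k^t,\qquad\chi_j:=\delta+\mu s_j+\gamma\sum_{k\sim j,\ k\in W}s_k . \tag{C2}$$
As $\epsilon\to0$, the orbit of an outer neighbour tends, at each fixed time, to
$$\tfrac56,\tfrac13,\tfrac23,\tfrac23,\dots\qquad\text{or}\qquad-\tfrac13,-\tfrac23,-\tfrac23,\dots$$
In both cases $1-y^{-1}+\sum_{t\ge0}2^{-t-1}y^t=\frac23$. So for these neighbours $G_k^t=O(\epsilon)$ always, and $G_k^t=b_0(1+o(1))$ for $t\ge\sqrt L$.

Let $M_j=\max_{0\le t\le n}|u_j^t|$ for $j\in W$. For $t\ge n_j$ we have
$$|u_j^t|\le\mu^{-t}\le Cb_{d(j)}\mu^{n_j-t}. \tag{C3}$$
Subtracting (C2) at the times $t$ and $n_j$ gives
$$M_j\le Cb_{d(j)}+C\epsilon L\sum_{k\sim j,\ k\in W}M_k .$$
Iterate this inequality and use $d(j)\le d(k)+|j-k|$. We obtain
$$M_j\le C\sum_{k\in W}(\epsilon L)^{|j-k|}b_{d(k)}\le Cb_{d(j)} .$$
Consequently a neighbour $k\in W$ with $d(k)\ge d(j)$ contributes only $o(b_{d(j)})$ to (C2). Call the other neighbours of $j$ *outward*. A site in $S$ has $m_\ell$ outward neighbours, and any other site of $W$ has one.

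We claim that an outward neighbour $k$ of a site of depth $d$ satisfies
$$G_k^t=b_d\big(\tilde v_d(t/L)+o(1)\big),\qquad\sqrt L\le t\le n . \tag{C4}$$
This was shown above for $d=0$. Assume it for $d$, and let $j\notin S$ have depth $d$. Evaluating (C2) at $t=n_j$, where $y_j^{n_j}=\xi_j+o(1)$, gives
$$\chi_j=b_d(\zeta+o(1)). \tag{C5}$$
Hence $u_j^t=b_d(\zeta+\tilde v_d(t/L)+o(1))$ for $\sqrt L\le t\le n_j$. By (C3) and the bound on $M_j$, all other times contribute $O(b_d\sqrt L)$ to $A_j^t$. Since $n_j/L\to d+1$, summation proves (C4) for $d+1$.

For $j\in S$ we have $u_j^{n_j}=O(\epsilon^{r+2})$. So (C2), (C4) and (5) give
$$0<-\chi_j=m_\ell b_r\big(\tilde v_r(r)+o(1)\big)\le(1+2\eta/3)\Delta_\ell . \tag{C6}$$

*Positivity.* Put $\Omega_j=|\delta|+b_{d(j)}$. By (C5), (C6) and the hypothesis $-\delta\ge(1+\eta)\Delta_\ell$, the number $\chi_j-\delta$ lies between two positive constant multiples of $\Omega_j$, for every $j\in W$.

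The definition of $\chi_j$ reads $(I+\theta\mathsf A_W)\,\mu s=\chi-\delta\mathbf 1$, where $\mathsf A_W$ is the adjacency matrix of $W$. For neighbours, $\theta\Omega_k\le C\Omega_j/L$. So $\theta\mathsf A_W$ has norm $O(1/L)$ in the maximum norm with weights $\Omega_j$. The Neumann series gives
$$\mu s_j=\chi_j-\delta+O(\Omega_j/L)>0,$$
which is (C1). ∎
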